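\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pf}{\noindent{\bf Proof }\ }
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Brody Curves in Log Surfaces of Irregularity Two:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

We start with the notation. A {\it log surface} $(\bar X,D)$ consists of a
smooth connected complex projective surface and a normal crossing divisor on
it. We put $X=\bar X\setminus D$, $\bar T_X^*=\Omega^1_{\bar X}(\log D)$ and
$\bar K_X=\bigwedge^2\bar T_X^*$. The log irregularity is
$\bar q_X=h^0(\bar X,\bar T_X^*)$. The log Kodaira dimension $\bar\kappa_X$
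equals $2$ exactly when $\bar K_X$ is big. An entire curve $f:\C\to X$ is
{\it algebraically degenerate} if its image is not Zariski dense. It is a
{\it Brody curve} if $f'$ is bounded for a hermitian metric on $\bar X$.

When $\bar q_X>2$, all entire curves in $X$ are algebraically degenerate by
Noguchi '81 \cite{No}. The main theorem of Dethloff-Lu '07 \cite{DL} concerns
the borderline case.

\begin{theo}[Dethloff-Lu]\label{t1}
If a log surface $(\bar X,D)$ satisfies $\bar q_X=2$ and $\bar\kappa_X=2$,
then all Brody curves in $X$ are algebraically degenerate.
\end{theo}

The purpose of this paper is to prove this by classical means. We use the
Brody condition only to know that $f$ has finite order (see 2.1), so what we
prove is the following.

\begin{theo}\label{t2}
If a log surface $(\bar X,D)$ satisfies $\bar q_X=2$ and $\bar\kappa_X=2$,
then all entire curves of finite order in $X$ are algebraically degenerate.
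\end{theo}

Theorem~\ref{t2} is also known, and our contribution is the proof. The earlier
proofs follow three routes. Dethloff and Lu show that a nondegenerate Brody
curve becomes linear in the quasi-Albanese variety, with a separate argument
for each value of the irregularity of $\bar X$. They conclude by the theorem
of McQuillan '98 \cite{MQ} and El Goul '03 \cite{EG} on leaves of foliations,
remarking that the linear case of that theorem can be proved by elementary
means. The second route needs no growth condition. It goes through the second
main theorem with truncation level one for semi-abelian varieties
(Yamanoi '04 \cite{Y}, Noguchi-Winkelmann-Yamanoi '08 \cite{NWY2}) and through
specially constructed compactifications. See Noguchi-Winkelmann-Yamanoi '07
\cite{NWY1} for proper quasi-Albanese maps, and Winkelmann '11 \cite{W},
Lu-Winkelmann '12 \cite{LuW} and Cadorel-Deng-Yamanoi '25 \cite{CDY} for
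results without properness. Finally, the preprint of Guo-Hou-Xie '26
\cite{GHX} treats all surfaces of log general type, by studying the dynamics
of foliations on jet spaces.

The proof below uses no second main theorem, no jet spaces, no theorem on
foliations and no compactification of the quasi-Albanese variety. It does not
split into cases according to the irregularity of $\bar X$. From analysis it
takes Nevanlinna's first main theorem and his lemma on the logarithmic
derivative. From geometry it takes standard facts: the quasi-Albanese map,
Kodaira's lemma and the Nullstellensatz.

\medskip

Here is the idea. Let $\alpha:X\to\A$ be the quasi-Albanese map and
$\omega_1,\omega_2$ a basis of the log 1-forms. Then $f^*\omega_i=a_i(z)dz$
with polynomials $a_i$. Contracting $\omega_1\wedge\omega_2$ with $f'(z)$
gives the value at $f(z)$ of the global log form
$$\eta_z=a_1(z)\,\omega_2-a_2(z)\,\omega_1 .$$
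The main observation is that, for nondegenerate $f$ and large $z$, the
residues of $\eta_z$ keep its zeros inside the locus where $\alpha$ is a
morphism to $\A$, and that $\alpha$ maps these zeros to a finite set. As $z$
varies, they trace out an algebraic curve $\Gamma\subset\C\times\A$. Two
functions vanishing on $\Gamma$ then finish the proof. The first has nonzero
derivative in the direction of $f$, and shows that $f$ meets the zeros of
$\omega_1\wedge\omega_2$ often. The second vanishes to high order in that
direction, and shows that $f$ meets them rarely.

Several ideas are borrowed. The plan of playing the bigness of the
ramification divisor against an estimate in codimension two comes from
\cite{Y,NWY1}. Our second function gives a simple instance of the codimension
two estimates of \cite{Y,NWY2} and Levin-Wang '20 \cite{LeW}, by the dimension
count familiar from \cite{Y,NWY2} and from the Schneider-Lang method. For
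tori, passing from ramification to common zeros by differentiation is the
method of Corvaja-Zannier '08 \cite{CZ}, developed for entire curves by
Guo-Sun-Wang '21 \cite{GSW}; our vector field $v$ corresponds to their
derivation. The contraction identity is a pointwise form of the splitting of
the canonical bundle along a foliation, as used in \cite{MQ}.
Lemma~\ref{ax} and its proof are a special case of Ax '72 \cite{Ax}.

\section{Some preliminaries}

\subsection{Brody curves and curves of finite order}

For a meromorphic function $\varphi$ on $\C$, let
$T(r,\varphi)=m(r,\varphi)+N(r,\varphi)$ be its Nevanlinna characteristic.
Here $m(r,\varphi)$ is the mean of $\log^+|\varphi|$ over $|z|=r$, a notation
we also use for real valued functions. We say that $\varphi$ has finite order
if $T(r,\varphi)$ grows at most like a power of $r$. For a closed discrete set
$E\subset\C$ we put
$$N(r,E)=\int_1^r\#\{z\in E:|z|<t\}\,\frac{dt}{t}.$$
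We need the following facts (Hayman '64 \cite{Ha}, Chapters 1 and 2), in which
$\varphi\not\equiv0$.
\begin{itemize}
\item[(N1)] $T(r,1/\varphi)=T(r,\varphi)+O(1)$. The characteristic of a sum or
a product is at most the sum of the characteristics, up to $O(1)$.
\item[(N2)] $\varphi$ is rational if and only if $T(r,\varphi)=O(\log r)$.
\item[(N3)] If $\varphi$ has finite order, then
$m(r,\varphi'/\varphi)=O(\log r)$.
\end{itemize}

An entire curve $f:\C\to X$ has {\it finite order} if $\psi\circ f$ has finite
order for every rational function $\psi$ on $X$ which is regular at some point
of $f(\C)$. Brody curves have finite order. Indeed, write $\psi$ as a quotient
of two sections of a hermitian line bundle $L$ on $\bar X$. The first main
theorem and the bound on $f'$ give
$$T(r,\psi\circ f)\le\int_1^r\frac{dt}{t}\int_{|z|<t}f^*c_1(L)+O(1)=O(r^2).$$
So Theorem~\ref{t2} implies Theorem~\ref{t1}.

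Blowing up double points of $D$ does not affect $X$, $\bar q_X$,
$\bar\kappa_X$ or the notion of finite order. We therefore assume from now on
that the components of $D$ are smooth. We fix a hermitian metric on the log
tangent bundle $\bar T_X$ over $\bar X$. All norms $\|\cdot\|$ are induced by
it.

\begin{lemma}\label{ldl}
Let $f:\C\to X$ be Zariski dense and of finite order. Then
$m(r,\|f'\|)=O(\log r)$. For every $\omega\in H^0(\bar X,\bar T_X^*)$ we have
$f^*\omega=a(z)dz$ with a polynomial $a$.
\end{lemma}

\pf Near any point of $\bar X$, choose rational functions $x_1,x_2$ which are
local coordinates centered at the point and adapted to $D$. Put $\psi_i=x_i$
if $\{x_i=0\}$ is a branch of $D$, and $\psi_i=1+x_i$ otherwise. The forms
$d\psi_i/\psi_i$ are a local frame of $\bar T_X^*$. By compactness, finitely
many such functions $\psi_j$ satisfy
$$\|f'\|\le c\sum_j\left|\frac{(\psi_j\circ f)'}{\psi_j\circ f}\right|
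\quad\mbox{on }\C ,$$
and (N3) gives the first assertion. The function $a=\omega(f')$ is entire and
bounded by a multiple of $\|f'\|$, so it is a polynomial by (N2). \qed

\subsection{The quasi-Albanese map and residues}

Let $\bar q_X=2$. The quasi-Albanese map (Iitaka '76 \cite{Ii}) is a morphism
$\alpha:X\to\A$ to a quasi-projective commutative algebraic group of dimension
$2$, which is an extension
$$0\to(\C^*)^l\to\A\to{\rm Alb}(\bar X)\to0 .$$
The invariant 1-forms on $\A$ are closed and logarithmic, and $\alpha^*$
identifies them with $H^0(\bar X,\bar T_X^*)$. Those coming from
${\rm Alb}(\bar X)$ correspond to the holomorphic forms on $\bar X$.

Fix a basis $\omega_1,\omega_2$ of these forms, with dual invariant vector
fields $\partial_1,\partial_2$ on $\A$. This identifies the Lie algebra of
$\A$ with $\C^2$, and in terms of $\exp:\C^2\to\A$ we have
\begin{equation}\label{alb}
\alpha(x)=\exp\left(\int_{x_0}^x\omega_1,\int_{x_0}^x\omega_2\right).
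\end{equation}
The residues of $\omega_1,\omega_2$ along a component $C$ of $D$ are constant
and form a vector $\rho_C\in\C^2$. Let $D'$ be the union of the components
with $\rho_C\ne0$, and put $X'=\bar X\setminus D'$. The $\omega_i$ are
holomorphic on $X'$, so by (\ref{alb}) the map $\alpha$ extends to a morphism
$\alpha:X'\to\A$.

We call a line $\ell\subset\C^2$ through the origin {\it algebraic} if
$\exp(\ell)$ is contained in an algebraic curve.

\begin{lemma}\label{res}
For every component $C$ of $D'$, the line $\C\rho_C$ is algebraic.
\end{lemma}

\pf Holomorphic forms have no residues, so $\rho_C$ is tangent to the subgroup
$(\C^*)^l$. Hence $\exp(t\rho_C)=(e^{n_1t},\dots,e^{n_lt})$ for some
$n_j\in\C$. Applying (\ref{alb}) to a small loop around $C$ shows that
$\exp(2\pi i\rho_C)$ is the neutral element. So the $n_j$ are integers. \qed

\subsection{Non-dominant quasi-Albanese maps}

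\begin{prop}\label{nond}
If $\bar q_X=2$ and $\alpha$ is not dominant, then all entire curves in $X$
are algebraically degenerate.
\end{prop}

\pf The map $\alpha$ is not constant, so the closure of $\alpha(X)$ in $\A$ is
a curve, and $\alpha$ factors through its normalization $S$. The invariant
forms give two linearly independent log 1-forms on $S$. Thus $S$ is not
$\PP_1$, $\C$, $\C^*$ or an elliptic curve, and so it is covered by the disk.
Every entire curve in $X$ therefore lies in a fiber of $\alpha$. \qed

\section{Proof of Theorem \ref{t2}}

\subsection{Reduction to two inequalities}

Let $\bar q_X=\bar\kappa_X=2$, and suppose that $f:\C\to X$ has finite order
and is Zariski dense. By Proposition~\ref{nond}, $\alpha$ is dominant. So
$g=\alpha\circ f$ is Zariski dense in $\A$, and
$\Omega=\omega_1\wedge\omega_2$ is a nonzero section of $\bar K_X$. Let
$R\subset\bar X$ be the zero set of this section, which may contain components
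of $D$. Then
$$E=f^{-1}(R)$$
is a closed discrete subset of $\C$.

\medskip
\noindent{\bf Claim}: {\it
\begin{itemize}
\item[\rm a)] For every rational function $\psi$ on $X$ there is a constant
$c$ such that
$$T(r,\psi\circ f)\le c\,N(r,E)+O(\log r).$$
\item[\rm b)] There are algebraically independent rational functions $u_1,u_2$
on $\A$ such that, for every $\varepsilon>0$,
$$N(r,E)\le\varepsilon\,\big(T(r,u_1\circ g)+T(r,u_2\circ g)\big)+O(\log r).$$
\end{itemize}}

Granting the Claim, apply a) to $\psi=u_1\circ\alpha$ and
$\psi=u_2\circ\alpha$, and then b) with a small $\varepsilon$. We obtain
$T(r,u_1\circ g)+T(r,u_2\circ g)=O(\log r)$. By (N2), $u_1\circ g$ and
$u_2\circ g$ are rational functions of $z$, hence algebraically dependent.
This contradicts the density of $g$. It remains to prove the Claim.

\subsection{The graph of $f$}

By Lemma~\ref{ldl}, $f^*\omega_i=a_i(z)dz$ with polynomials $a_1,a_2$. Writing
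$a=(a_1,a_2)$, we have
\begin{equation}\label{g}
g(z)=g(0)+\exp\int_0^z a(t)\,dt .
\end{equation}

\begin{lemma}\label{ax}
The graph of $f$ is Zariski dense in $\C\times X$.
\end{lemma}

\pf If not, its Zariski closure in $\PP_1\times\bar X$ is an irreducible
surface dominating $\bar X$. Let $W$ be a desingularization of this surface
and $\gamma:\C\to W$ the lift of $z\mapsto(z,f(z))$. It is Zariski dense in
$W$.

No nontrivial linear combination of $\omega_1,\omega_2$ is equal on $W$ to a
form $P(z)dz$ with $P$ a polynomial. Indeed, the combination pulls back to a
nonzero form with at most simple poles. But $P(z)dz$, if nonzero, is the
differential of a nonconstant rational function on $W$, and so has a pole of
order at least $2$.

In particular the closed forms $\theta_i=\omega_i-a_i(z)dz$ on $W$ are
nonzero. Both annihilate $\gamma'$, so $\theta_1\wedge\theta_2$ vanishes along
$\gamma$, and hence identically. Write $\theta_1=\lambda\theta_2$ with a
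rational function $\lambda$. Differentiating gives
$d\lambda\wedge\theta_2=0$, so $d\lambda$ is also a multiple of $\theta_2$.
Thus $\lambda$ is constant along $\gamma$, and hence constant. Now
$\omega_1-\lambda\omega_2=(a_1-\lambda a_2)dz$ on $W$, which we have just
excluded. \qed

For a rational function $h$ on $\C\times\A$ put $h_g(z)=h(z,g(z))$. By
Lemma~\ref{ax} this is a well defined meromorphic function, and
$h_g\not\equiv0$ if $h\ne0$. It has finite order by (N1). Consider on
$\C\times\A$ the algebraic vector field
$$v=\frac{\partial}{\partial z}+a_1(z)\partial_1+a_2(z)\partial_2 .$$
Its integral curves are the graphs of the translates of $g$, and
$(vh)_g=h_g'$.

\subsection{The curve $\Gamma$}

For $z\in\C$ let $\eta_z=a_1(z)\omega_2-a_2(z)\omega_1$. By its zeros we mean
its zeros in $\bar X$ as a section of $\bar T_X^*$. The contraction of
$\Omega(f(z))$ with $f'(z)$ is $\eta_z(f(z))$. Since $\bar T_X$ has rank $2$,
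it follows that
\begin{equation}\label{id}
\|\eta_z(f(z))\|=\|f'(z)\|\cdot\|\Omega(f(z))\| .
\end{equation}

\begin{lemma}\label{gamma}
There exist $r_0\ge1$ and a nonempty closed algebraic curve
$\Gamma\subset\C\times\A$, each of whose components dominates $\C$, with the
following property. If $|z|>r_0$ and $x\in\bar X$ is a zero of $\eta_z$, then
$x\in X'$ and $(z,\alpha(x))\in\Gamma$.
\end{lemma}

\pf Consider the following finitely many lines in $\C^2$:
\begin{itemize}
\item[(i)] the lines $\C\rho_C$, where $C$ is a component of $D'$;
\item[(ii)] the lines $\ell$ such that, for some component $C\subset X'$ of
$R$, the image $\alpha(C)$ is a curve with constant tangent direction $\ell$.
\end{itemize}
They are all algebraic. For (i) this is Lemma~\ref{res}. In (ii), $\alpha(C)$
contains a germ of a translate of $\exp(\ell)$, and hence the whole translate.
Since $g$ is Zariski dense, (\ref{g}) shows that $a(\C)$ lies in no algebraic
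line. As $a$ is polynomial, there is a finite set $F\subset\C$ outside which
$a(z)$ is nonzero and lies on none of the lines (i), (ii).

Let $z\notin F$. The residue of $\eta_z$ along a component $C$ of $D'$ is
$\det(a(z),\rho_C)\ne0$. So all zeros of $\eta_z$ lie in $X'$. They also lie
in $R$, because $a(z)\ne0$. Suppose that $\eta_z$ vanishes along an
irreducible curve $C$, necessarily a component of $R$. Then $\eta_z$, which is
holomorphic on $X'$, pulls back to zero on $C$. (This holds also for
$C\subset D$, since near a general point of $C$ the vector fields tangent to
$C$ are sections of $\bar T_X$.) As an invariant form on $\A$, $\eta_z$ has
kernel $\C a(z)$, which is not one of the lines (ii). So $\alpha(C)$ is a
point.

Thus the constructible set
$\{(z,\alpha(x)):z\notin F,\ \eta_z(x)=0\}$ has finite fibers over $\C$. Its
closure consists of finitely many curves dominating $\C$ and finitely many
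points. We obtain $\Gamma$ by adding finitely many curves $\C\times\{p\}$.
\qed

For the rest of the proof we fix an affine open set $U\subset\A$ such that
$\C\times U$ meets every component of $\Gamma$. It exists because $\A$ is
quasi-projective. Only finitely many points of $\Gamma$ lie outside
$\C\times U$.

\subsection{Proof of part a) of the Claim}

Since $g$ is Zariski dense, no germ of an integral curve of $v$ lies in
$\Gamma$. So on each component of $\Gamma$ we can choose a point in
$\C\times U$ at which $\Gamma$ is smooth and not tangent to $v$. In the vector
space of regular functions $h$ on $\C\times U$ vanishing on $\Gamma$, the
vanishing of $vh$ at such a point defines a hyperplane. Take $h$ outside these
finitely many hyperplanes. Then
$$w=\frac{h}{vh}$$
is regular and zero at all but finitely many points of $\Gamma$. After
enlarging $r_0$, this holds at all points of $\Gamma$ with $|z|>r_0$.

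Regard $w$, by means of $\alpha$, as a rational function on
$\PP_1\times\bar X$. Let $Y\subset\PP_1\times\bar X\times\PP_1$ be the closure
of its graph, with points written $(z,x,w)$. Put $e=\max_i\deg a_i$. On the
open part $r_0<|z|\le\infty$ of $Y$,
$$\sigma=z^{-e}\eta_z(x)$$
is a holomorphic section of the pullback of $\bar T_X^*$. By
Lemma~\ref{gamma}, it vanishes only where $z=\infty$ or $w=0$. So near a point
with $w\ne\infty$ the holomorphic function $w/z$ vanishes on the zeros of
$\sigma$, and near a point with $w=\infty$ the function $1/z$ does. By the
Nullstellensatz for analytic germs, a power of this function lies in the ideal
generated by the components of $\sigma$. The part $2r_0\le|z|\le\infty$ of $Y$
is compact, so there are constants $M$ and $c$ such that
$$\left(\frac{\min(1,|w|)}{|z|}\right)^{M}\le c\,\|\sigma\|
\le c\,\|\eta_z(x)\|$$
for all $(z,x,w)\in Y$ with $2r_0\le|z|<\infty$. We substitute $x=f(z)$ and
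$w=h_g(z)/h_g'(z)$, and use (\ref{id}). For $|z|\ge2r_0$, outside a discrete
set, this gives
\begin{equation}\label{key}
\frac{1}{\|\Omega(f(z))\|}\le c\,|z|^M\,\|f'(z)\|\,
\max\left(1,\left|\frac{h_g'(z)}{h_g(z)}\right|\right)^{M}.
\end{equation}

Let $s$ be a section of $\bar K_X^{\otimes k}$, and put
$\varphi=(s/\Omega^k)\circ f$. This meromorphic function is bounded by a
multiple of $\|\Omega\circ f\|^{-k}$, and its poles lie in $E$. From
(\ref{key}), Lemma~\ref{ldl} and (N3) we get $m(r,\varphi)=O(\log r)$.
Moreover $\|f'\|$ is locally bounded and $h_g'/h_g$ has only simple poles. So
(\ref{key}) also shows that the poles of $\varphi$ in $|z|>2r_0$ have order at
most $kM$. Hence
\begin{equation}\label{T}
T\big(r,(s/\Omega^k)\circ f\big)\le kM\,N(r,E)+O(\log r).
\end{equation}

Now let $\psi$ be a rational function on $\bar X$, with polar divisor $P$.
Since $\bar K_X$ is big, Kodaira's lemma (Lazarsfeld '04 \cite{La},
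Proposition 2.2.6) says that $\bar K_X^{\otimes k}(-P)$ has a nonzero section
$s_0$ for some $k\ge1$. Then $s_0$ and $s_1=\psi s_0$ are both sections of
$\bar K_X^{\otimes k}$, and $\psi=(s_1/\Omega^k)/(s_0/\Omega^k)$. Part a)
follows from (\ref{T}) and (N1). \qed

\subsection{Proof of part b) of the Claim}

Let $\C[U]$ be the ring of regular functions on $U$, and choose algebraically
independent $u_1,u_2\in\C[U]$. The ring $B=\C(z)\otimes_{\C}\C[U]$ is stable
under $v$. Let $I\subset B$ be the ideal of functions vanishing on $\Gamma$.
The quotient $B/I$ embeds in the product of the function fields of the
components of $\Gamma$, so it has finite dimension $d\ge1$ over $\C(z)$. Put
$I_0=B$ and
$$I_j=\{H\in B:\ H,\,vH,\dots,v^{j-1}H\in I\}.$$
For $b\in\C(z)$ and $H\in I_j$, the Leibniz rule gives $bH\in I_j$ and
$v^j(bH)\equiv b\,v^jH$ modulo $I$. So $H\mapsto v^jH$ induces a
$\C(z)$-linear injection $I_j/I_{j+1}\to B/I$. Therefore $I_j$ has codimension
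at most $dj$ in $B$.

Let $n\ge1$. The $(dn+1)^2>dn^2$ monomials $u_1^\mu u_2^\nu$ with
$0\le\mu,\nu\le dn$ are linearly independent over $\C(z)$. So, after clearing
denominators, we find a nonzero element
$$H=\sum_{0\le\mu,\nu\le dn}b_{\mu\nu}(z)\,u_1^\mu u_2^\nu\ \in I_{n^2},
\qquad b_{\mu\nu}\in\C[z].$$
By Lemma~\ref{ax}, $H_g\not\equiv0$. The bound
$$|H_g|\le\Big(\sum|b_{\mu\nu}|\Big)
\max(1,|u_1\circ g|)^{dn}\max(1,|u_2\circ g|)^{dn}$$
controls both the means and the poles of $H_g$, and gives
$$T(r,H_g)\le dn\,\big(T(r,u_1\circ g)+T(r,u_2\circ g)\big)+O(\log r).$$

If $z\in E$, then $\eta_z(f(z))=0$ by (\ref{id}). By Lemma~\ref{gamma}, the
point $(z,g(z))$ therefore lies in $\Gamma\cap(\C\times U)$ for all but
finitely many $z\in E$. For these $z$ we have
$H_g^{(j)}(z)=(v^jH)(z,g(z))=0$ whenever $j<n^2$. Counting the zeros of $H_g$
by (N1), we obtain
$$n^2N(r,E)\le T(r,H_g)+O(\log r).$$
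The last two inequalities give b) as soon as $n\ge d/\varepsilon$. This proves
the Claim, and with it Theorems~\ref{t2} and~\ref{t1}. \qed

\end{document}
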